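\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tri}{Tri}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title{The monodromy of the eventual paracanonical maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
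\keywords{eventual paracanonical maps, M-regular sheaves, monodromy groups}
\subjclass[2020]{14E20, 14F17, 14J30, 20B15}

\begin{abstract}
We study the eventual paracanonical map of an $n$-dimensional variety of maximal Albanese dimension. We prove that every minimal intermediate cover has affine monodromy, and we determine for each $n$ exactly which collections of affine factors occur. In particular, we find all primitive monodromy groups in each dimension. The monodromy group is always solvable for $n\leq 14$, and this fails for every $n\geq 15$. For threefolds we list all monodromy groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective $n$-fold of maximal Albanese dimension with $\chi(X,\omega_X)>0$. Barja, Pardini and Stoppino \cite{BPS1,BPS2} attached to $X$ a birational factorization of its Albanese morphism
\[
a_X\colon X\xrightarrow{\varphi_X} Z\longrightarrow A_X ,
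\]
where $\varphi_X$ is called the eventual paracanonical map. We take $Z$ smooth. The map is determined by the following property. Let $X^{(d)}$ be the pull-back of $X$ by the multiplication $m_d$ of $A_X$. For $d$ large and divisible and $\alpha\in\Pic^0(A_X)$ general, the system $|K_{X^{(d)}}\otimes\alpha|$ induces the base change of $\varphi_X$.

The earlier results on the structure of $\varphi_X$ are as follows.
\begin{itemize}
\item[(A)] The number $\chi(Z,\omega_Z)$ is $0$ or $\chi(X,\omega_X)$, and there are examples in which $\varphi_X$ is Galois with group $(\Z/2\Z)^k$, for every $k$ \cite{BPS2}.
\item[(B)] For surfaces, $\varphi_X$ is birational or Galois with group $\Z/2\Z$ or $(\Z/2\Z)^2$, by Jiang \cite[Theorem 1.6]{J}.
\item[(C)] For threefolds, the main theorem of Jiang \cite[Theorem 1.7]{J} states that $\deg\varphi_X\leq 8$, with Galois group $(\Z/2\Z)^3$ in case of equality. It also states that if $\chi(Z,\omega_Z)>0$, then $\varphi_X$ is birational or Galois with group $\Z/2\Z$, $\Z/3\Z$ or $(\Z/2\Z)^2$.
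\end{itemize}
The proof of (C) goes through a study of covers of threefolds which preserve $\chi$ \cite[Theorem 4.11]{J}. A criterion excluding such covers in any dimension is given in \cite[Theorem 3.1]{Zh}.

In this article we describe the Galois structure of $\varphi_X$, and of covers preserving $\chi$, in all dimensions. These maps need not be Galois, so the object to consider is the monodromy group.

Let $f\colon X\to Y$ be generically finite and surjective. Its \emph{monodromy group} $\Gamma$ is the group of the Galois closure of $\C(X)/\C(Y)$, viewed as a permutation group of a general fibre. Let $\Gamma_x$ be the stabilizer of a point. A \emph{step} of $f$ is a pair of subgroups $\Gamma_x\subset P\subset P'\subset\Gamma$ with $P$ maximal in $P'$. Steps correspond to the minimal extensions between intermediate fields of $\C(X)/\C(Y)$.

\begin{defi}\label{type}
A \emph{type} is a pair $(\Lambda,\cN)$, where $\Lambda$ is a finite group and $\cN$ is a finite set of pairwise non-isomorphic finite simple $\Z[\Lambda]$-modules whose direct sum is faithful. We say that $f$ \emph{has type} $(\Lambda,\cN)$ if there is a homomorphism $\rho\colon\Gamma\to\Lambda$ with $\rho(\Gamma_x)=\Lambda$ such that
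\begin{itemize}
\item[(1)] for every step, $P'/P$ is an affine space under some $N\in\cN$, on which $P'$ acts by affine maps with linear part $\rho$;
\item[(2)] every $N\in\cN$ arises from some step.
\end{itemize}
\end{defi}

Thus a single Galois base change with group $\Lambda$, linearly disjoint from $X$, makes every step Galois with group some $N\in\cN$.

The type is unique when it exists. Indeed, $\ker\rho$ is transitive, so the primitive group induced by $P'$ on $P'/P$ contains all translations, and they form its unique minimal normal subgroup. This determines the $\Gamma_x$-modules $N$, and hence $\Lambda$.

For $N\in\cN$ write $\End_\Lambda(N)=\F_q$ and $|N|=q^m$. Put
\[
w(N)=q+q^2+\dots+q^m,\qquad
w(\Lambda,\cN)=\sum_{N\in\cN}w(N)+
\begin{cases}0&\text{if $\Lambda$ is abelian,}\\ 1&\text{otherwise.}\end{cases}
\]
Let $\delta(\cN)=1$ if $\cN$ contains the module $\F_2$ of order $2$, and $\delta(\cN)=0$ otherwise.

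\begin{theo}\label{main}
Let $n\geq 2$.
\begin{itemize}
\item[(1)] Every generically finite surjective morphism $f\colon X\to Y$ of smooth projective $n$-folds of maximal Albanese dimension with $\chi(X,\omega_X)=\chi(Y,\omega_Y)>0$ has a type. The types which occur are exactly those with
\[ w(\Lambda,\cN)\leq n. \]
\item[(2)] The eventual paracanonical map of every $n$-fold of maximal Albanese dimension with $\chi>0$ has a type. The types which occur are exactly those with
\[ w(\Lambda,\cN)-\delta(\cN)\leq n. \]
\end{itemize}
\end{theo}

\begin{coro}\label{cor}
\begin{itemize}
\item[(1)] A primitive permutation group of degree at least $3$ is the monodromy group of $\varphi_X$ for some $n$-fold $X$ if and only if it is an affine group $N\rtimes\Lambda$ with $w(\Lambda,\{N\})\leq n$.
\item[(2)] The monodromy group of $\varphi_X$ is solvable if $n\leq 14$. For every $n\geq 15$ there is an $n$-fold for which $\varphi_X$ has degree $8$ and non-solvable monodromy group $\F_2^3\rtimes\GL_3(\F_2)$.
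\end{itemize}
\end{coro}

For instance, in their natural actions, $S_3$, $A_4$ and $S_4$ first appear in dimensions $3$, $4$ and $7$, while $A_d$ and $S_d$ never appear for $d\geq5$.

We can also identify the largest monodromy groups when the dimension is free. For non-zero finite elementary abelian groups $N_1,\dots,N_k$, let $\Tri(N_1,\dots,N_k)$ be the group of all permutations of $N_1\times\dots\times N_k$ of the form
\[
(x_1,\dots,x_k)\mapsto\bigl(\lambda_1x_1+c_1(x_2,\dots,x_k),\ \lambda_2x_2+c_2(x_3,\dots,x_k),\ \dots,\ \lambda_kx_k+c_k\bigr).
\]
Here the $\lambda_j\in\Aut(N_j)$ are constant and the $c_j$ are arbitrary maps.

\begin{theo}\label{triangular}
The monodromy group of an eventual paracanonical map is a transitive subgroup of some $\Tri(N_1,\dots,N_k)$. Conversely, every $\Tri(N_1,\dots,N_k)$ is the monodromy group of an eventual paracanonical map.
\end{theo}

In dimension $3$ we obtain the complete list. We write $D_4$ for the dihedral group of order $8$.

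\begin{theo}\label{threefold}
The monodromy groups of the eventual paracanonical maps of threefolds are exactly the following:
\begin{itemize}
\item[(1)] if $\chi(Z,\omega_Z)>0$, the groups $1$, $\Z/2\Z$, $\Z/3\Z$ and $S_3$, in degrees $1,2,3,3$;
\item[(2)] if $\chi(Z,\omega_Z)=0$, the groups $\Z/2\Z$, $(\Z/2\Z)^2$, $(\Z/2\Z)^3$, $\Z/2\Z\times\Z/4\Z$ and $\Z/2\Z\times D_4$, in degrees $2,4,8,8,8$.
\end{itemize}
\end{theo}

This sharpens (C), since $(\Z/2\Z)^2$ does not occur in (1). It also corrects (C), which we quoted from the arXiv version of \cite{J}. The two non-Galois cases become Galois after an \'etale base change, a reduction made in \cite[Remark 2.8]{J}. The group $\Z/2\Z\times\Z/4\Z$ survives such base changes; see Example~\ref{eight}.

A type does not record how often each module is repeated in a chain of steps. For $n\geq4$ we do not list the imprimitive monodromy groups individually.

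As in \cite{J}, we start from the decomposition theorem of Chen and Jiang \cite{CJ}. We use it to translate the problem into one about at most $n$ normal subgroups of a finite group. The number $w(N)$ then comes from the blocking set bound of Bose and Burton \cite{BB}. The closest group-theoretic result we know is due to Caprace and de la Harpe \cite[Theorem 1.1]{CH}. They show that the modules $N^{m+1}$ and the numbers $1+w(N)$ govern the smallest sets of non-trivial elements which meet the kernel of every irreducible representation. Proposition~\ref{key} is a counterpart for pairs of permutation representations.

\section{Notations and Preliminaries}

We work over $\C$ and write $\chi(X)=\chi(X,\omega_X)$. For a morphism $a\colon X\to A$ from a smooth projective variety to an abelian variety, generically finite onto its image, we use the following facts.
\begin{itemize}
\item[(i)] The sheaf $a_*\omega_X$ is a finite direct sum of sheaves $p^*\cG\otimes Q$, where $p\colon A\to A/K$ is the quotient by an abelian subvariety, $\cG$ is M-regular and $Q$ is a torsion line bundle \cite[Theorem 1.1]{CJ}.
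\item[(ii)] Every direct summand $\cF$ of $a_*\omega_X$ satisfies $\chi(\cF)=h^0(\cF\otimes\alpha)$ for general $\alpha\in\Pic^0(A)$ \cite{GL}.
\item[(iii)] If $\cF\neq0$ is M-regular, then $h^0(\cF\otimes\alpha)>0$ for all $\alpha$. Moreover, for $d$ sufficiently divisible, $m_d^*\cF\otimes\alpha$ is globally generated for all $\alpha$ (\cite[Proposition 2.13]{PP}, \cite[Proposition 3.1]{D}).
\end{itemize}

Put $W=a(X)$ and $n=\dim X$. Choose a finite Galois extension of $\C(W)$ containing $\C(X)$, with group $G$, and an equivariant smooth projective model $\hat a\colon\hX\to W$. Let $H\subset G$ be the subgroup corresponding to $X$. We decompose
\[
\hat a_*\omega_{\hX}=\bigoplus_V V\otimes\cF_V
\]
over the irreducible representations of $G$. Each $\cF_V$ is a non-zero torsion-free sheaf on $W$, and $a_*\omega_X=\bigoplus_V V^H\otimes\cF_V$.

Let $A_W$ be the largest abelian subvariety of $A$ whose translations preserve $W$. For a non-zero abelian subvariety $K\subset A_W$, let $I_K\subset G$ be the normal subgroup generated by the inertia groups over those prime divisors of $W$ which are not $K$-invariant. Such divisors meet the smooth locus of $W$. We call $V$ \emph{regular} if no $I_K$ acts trivially on it.

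\begin{lemm}\label{regular}
If $V$ is regular, then $\cF_V$ is M-regular. Otherwise $H^0(\cF_V\otimes\alpha)=0$ for general $\alpha\in\Pic^0(A)$.
\end{lemm}

\begin{proof}
Suppose that $I_K$ acts trivially on $V$. By purity of the branch locus, the normalization of $W$ in $\C(\hX)^{I_K}$ restricts to an \'etale cover $\nu$ of a smooth $K$-invariant dense open set $W^\circ$. There $\cF_V$ is a direct summand of $\omega_{W^\circ}\otimes\nu_*\cO$. On each coset of $K$ in $W^\circ$, this bundle is a sum of torsion line bundles. If $\alpha|_K$ is not torsion, every section of $\cF_V\otimes\alpha$ therefore vanishes on $W^\circ$, and so is zero.

Now suppose that $\cF_V$ is not M-regular. By (i) and the Krull--Schmidt theorem, it has a non-zero direct summand in common with a term $p^*\cG\otimes Q$ of $\hat a_*\omega_{\hX}$ for which $K\neq0$. This term has support $W$, so $K\subset A_W$.

Let $F\subset W$ be a general coset of $K$, let $\hX_F$ be its smooth preimage, and put $k=\dim K$. Then $Q|_F$ is a direct summand of $\cF_V|_F$. By generic base change, Grauert--Riemenschneider vanishing and Serre duality, $V$ occurs in
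\[
H^k(F,\hat a_*\omega_{\hX_F}\otimes Q^{-1})\simeq H^0(\hX_F,\hat a^*Q)^\vee .
\]
Let $g\in G$ fix pointwise a prime divisor $\widehat D\subset\hX$ lying over a prime divisor which is not $K$-invariant. Then $\widehat D$ surjects onto $W/K$, hence onto the Stein factor of $\hX\to W/K$. So $g$ has a fixed point on every connected component of $\hX_F$. On such a component, $H^0(\hat a^*Q)$ is zero or is spanned by a nowhere vanishing section, and $g$ preserves the value of this section at a fixed point. Thus $g$ acts trivially on $H^0(\hX_F,\hat a^*Q)$. It follows that $I_K$ acts trivially on $V$.
\end{proof}

For a subgroup $M\subset G$ put $e_M=|M|^{-1}\sum_{g\in M}g\in\C[G]$. The central idempotent
\[
e=\prod_K(1-e_{I_K}),
\]
which has finitely many distinct factors, is the projection onto the regular constituents. We identify a general fibre of $a$ with $\Omega=G/H$, and its space of functions with $\C[G]e_H$. We call $R=e\,\C[G]e_H$ the \emph{regular part}. For a subgroup $H'\supset H$ and a character $\psi\colon H'\to\{\pm1\}$ trivial on $H$, put $e_\psi=|H'|^{-1}\sum_{h\in H'}\psi(h)h$.

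Part (2) of the next lemma is a form of the characterization in \cite[Proposition 1.5]{J}.

\begin{lemm}\label{dictionary}
\begin{itemize}
\item[(1)] Let $H\subset H'\subset G$ and let $Y$ be a smooth model of $\hX/H'$. Then $\chi(Y)>0$ if and only if $ee_{H'}\neq0$, and $\chi(Y)=\chi(X)$ if and only if $ee_H=ee_{H'}$.
\item[(2)] Assume $a=a_X$ and $\chi(X)>0$. Then $Z$ is birational to $\hX/H'$, where $H'$ is the stabilizer of the line $\C ee_H\subset R$. The group $H'$ acts on this line by a character $\psi$ with values in $\{\pm1\}$, and $\chi(Z)>0$ if and only if $\psi=1$.
\end{itemize}
\end{lemm}

\begin{proof}
We have $\chi(Y)=\sum_V\dim V^{H'}\,\chi(\cF_V)$. By Lemma~\ref{regular}, (ii) and (iii), $\chi(\cF_V)$ is positive for regular $V$ and zero otherwise. This gives (1).

For $d$ sufficiently divisible and $\alpha$ general, the same facts show that the sections of $K_{X^{(d)}}\otimes\alpha$ restrict to exactly the subspace $R$ on a general fibre of $X^{(d)}\to A$. Evaluation at $gH$ is given on $R$ by pairing with $g\,ee_H$. Two points of the fibre are identified if and only if their evaluations are proportional, which gives the description of $Z$.

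Since $ee_H$ has rational coefficients, $\psi$ takes values in $\{\pm1\}$. Finally, $ee_{H'}=e_{H'}ee_H$ is non-zero if and only if $\psi=1$.
\end{proof}

In both situations of Theorem~\ref{main} we therefore have $H\subset H'\subset G$ and $\psi$ with
\begin{equation}\label{basic}
0\neq ee_H=ee_\psi .
\end{equation}
For a cover $f$ preserving $\chi$, we take $a=a_Y\circ f$ and $\psi=1$. In either case the monodromy group $\Gamma$ is the permutation group induced by $H'$ on $H'/H$.

\begin{defi}
A \emph{frame} of length $r$ is a sequence $(M_1,\dots,M_r)$ of subgroups of $G$, normalized by $H$ and by each other, such that $\pi=\prod_i(1-e_{M_i})$ satisfies
\[ 0\neq\pi e_H=\pi e_\psi. \]
It is \emph{minimal} if there is no other frame $(M_i')$ with $M_i'\subset M_i$ for all $i$. An index $i$ is \emph{essential} if omitting $M_i$ does not give a frame.
\end{defi}

For a frame, put $M=M_1\cdots M_r$ and $G_1=MH$. The $M_i$ are normal in $G_1$, so $\pi$ is central in $\C[G_1]$. We record two observations.

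First, $H'\subset G_1$. Indeed, $\pi e_H$ is a non-zero self-adjoint idempotent of $\C[G_1]$, so its coefficient at $1$ is positive. As it equals $\pi e_\psi$, it has a non-zero coefficient at every element of $H'$.

Second, let $M_i'\subset M_i$ be subgroups normalized by $H$ and by each other, with associated product $\pi'$. Then $\pi'\pi=\pi'$. Hence $(M_i')$ is a frame as soon as $\pi'e_H\neq0$.

\begin{lemm}\label{frames}
Assume \eqref{basic}. There is a minimal frame of length $r\leq n$ with $\pi e=\pi$ and with the following property. If $r=n$ and every index is essential, then $W$ is a translate of $A_W$, and there are normal subgroups $L_1,\dots,L_n$ of $G$ such that
\begin{itemize}
\item[(a)] $L_i\subset G_1$, and $M_j\not\subset L_i$ for $j\neq i$;
\item[(b)] $L_1\cdots L_n$ contains the inertia groups over all prime divisors of $W$.
\end{itemize}
\end{lemm}

\begin{proof}
Choose a regular $V$ with $V^H\neq0$. Consider the prime divisors of $W$, not $A_W$-invariant, whose inertia groups act non-trivially on $V$. By regularity, their stabilizers in $A_W$ have finite intersection. Choose a minimal subfamily $D_1,\dots,D_r$ with this property. If we intersect the stabilizers one at a time, in any order, the dimension drops at each stage. Hence $r\leq\dim A_W\leq n$.

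Let $\widetilde M_i$ be the normal subgroup generated by the inertia groups over $D_i$, and let $\tilde\pi$ be the associated product. Every $I_K$ contains some $\widetilde M_i$, so $\tilde\pi e=\tilde\pi$. Also $\tilde\pi$ is the identity on $V$, so $\tilde\pi e_H\neq0$. Thus $(\widetilde M_i)$ is a frame. Let $(M_i)$ be a minimal frame contained in it. Then $\pi e=\pi$.

Suppose that $r=n$. Then $\dim A_W=n$, and each drop in dimension equals $1$. So the common stabilizer of the $D_j$ with $j\neq i$ has an elliptic curve $K_i$ as its neutral component, and $K_1+\dots+K_n=A_W$. Put $L_i=I_{K_i}$. No divisor is invariant under all the $K_i$, which gives (b).

If $i$ is essential, then
\[
v_i=\prod_{j\neq i}(1-e_{M_j})\cdot(e_H-e_\psi)
\]
is a non-zero self-adjoint idempotent of $\C[G_1]$. It is killed by $e$, and by $e_{\widetilde M_j}$ for $j\neq i$. So each irreducible constituent of $\C[G]v_i$ is trivial on some $I_K$ which contains no $\widetilde M_j$ with $j\neq i$. This forces $K=K_i$. Hence $L_i$ fixes $v_i$.

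Since $v_i$ is supported in $G_1$ and has a non-zero coefficient at $1$, we get $L_i\subset G_1$. For $j\neq i$ we have $e_{M_j}v_i=0$, so $M_j\not\subset L_i$.
\end{proof}

\section{Arbitrary dimensions}

\subsection{Every step is affine}

Fix a minimal frame, and let $L$ be the kernel of the action of $G_1$ on $\pi\C[G_1]e_H$. No $M_i$ is contained in $L$.

If $M'\subsetneq M_i$ is normal in $G_1$, minimality gives $(1-e_{M'})\pi e_H=0$, so $M'\subset L$. Therefore $M_i^-=M_i\cap L$ contains every normal subgroup of $G_1$ properly contained in $M_i$. We call $M_i/M_i^-$ the \emph{head} of $M_i$.

The images of the $M_i$ in $G_1/L$ are minimal normal subgroups, so any two of them coincide or commute. Consequently \emph{an abelian head is a simple $G_1$-module on which $M$ acts trivially}. We define $w$ for such a module as in the introduction.

\begin{prop}\label{key}
Let $H\subset P\subset P'\subset G_1$, with $P$ maximal in $P'$ and $0\neq\pi e_P=\pi e_{P'}$. Then there is an abelian head $N$ such that
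\begin{itemize}
\item[(1)] $P'/P$ is an affine space under $N$, and $P'$ acts on it by affine maps whose linear part is the action of $P'$ on $N$;
\item[(2)] the head of $M_i$ is isomorphic to $N$, as a $G_1$-module, for at least $w(N)$ indices $i$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Reduction to minimal normal subgroups.}

We use descending induction on $|P|$. For each $i$, the group $P'\cap PM_i^-$ is $P$ or $P'$. Suppose that it is $P$ and that $M_i^-\not\subset P$. Then $P'/P\to P'M_i^-/PM_i^-$ is a $P'$-equivariant bijection, so $PM_i^-$ is maximal in $P'M_i^-$. Since $M_i^-\subset L$, we have $\pi e_{PM_i^-}=\pi e_P$, and similarly for $P'$. We conclude by induction.

We may thus assume that for every $i$ either $M_i^-\subset P$ or $P'\subset PM_i^-$. Let $\cI$ be the set of indices of the first kind, and put $\pi_\cI=\prod_{i\in\cI}(1-e_{M_i})$. For $i\notin\cI$ we have $e_{M_i}(e_P-e_{P'})=0$. Hence
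\begin{equation}\label{reduced}
0\neq\pi_\cI e_P=\pi_\cI e_{P'} .
\end{equation}
Put $\Theta=G_1/P$, and call the fibres of $\Theta\to G_1/P'$ blocks. By \eqref{reduced}, the space $\pi_\cI\C[\Theta]$ is non-zero and consists of functions which are constant on blocks.

Denote images in the symmetric group of $\Theta$ by a bar. For $i\in\cI$, the group $\overline M_i\simeq M_i/M_i^-$ is a minimal normal subgroup of $\overline G_1$.

\medskip
\textbf{Step 2.} \emph{The blocks are the orbits of a simple module.}

Choose a prime $p$ dividing $[P':P]$. Let $J$ be the product of those $\overline M_i$, $i\in\cI$, which are $p$-groups. It is a semisimple $\F_p[G_1]$-module. It commutes with the transitive group $\overline M$, so it acts freely on $\Theta$. Call a character of $J$ \emph{admissible} if it is non-trivial on each of these $\overline M_i$. Admissible characters exist by \eqref{reduced}.

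Let $Q_1,\dots,Q_s$ be the distinct remaining groups $\overline M_i$, $i\in\cI$. They commute with each other and with $J$. Each is a minimal normal subgroup and not a $p$-group, so it is generated by its elements of order prime to $p$.

No $Q_k$ fixes a non-zero vector of $\pi_\cI\C[\Theta]$. We can therefore choose successively $t_k\in Q_k$, of order prime to $p$, such that $\prod_k(1-t_k)$ is non-zero on $\C[\Theta]$. Choose $y\in\Theta$ such that
\[ u=\prod_k(1-t_k)\mathbf 1_y\neq0, \]
where $\mathbf 1_y$ is the characteristic function of $y$.

The group $Q=\langle t_1,\dots,t_s\rangle$ is abelian of order prime to $p$. Hence the stabilizer of $y$ in $J\times Q$ lies in $Q$, and the sets $jQy$ for $j\in J$ are disjoint. For an admissible character $\xi$, the function
\[ u_\xi=\sum_{j\in J}\xi(j)\,ju \]
is therefore non-zero. It is killed by $e_{M_i}$ for every $i\in\cI$, so it is constant on blocks.

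In particular, the orbit $(J\times Q)y$ contains a whole block. The stabilizer of this block in $J\times Q$ is transitive on it, so it contains an element of order $p$, which lies in $J$. Since $J$ is normal, it follows that
\[ S=J\cap\overline{P'}\neq1. \]
The group $S$ is normalized by $H$ and centralized by $M$, so it is a $G_1$-submodule of $J$. As $P'$ is primitive on $P'/P$, every non-zero submodule of $S$ is transitive on $P'/P$. It also acts freely. Thus $S$ is simple and the blocks are its orbits. Being a simple submodule of $J$, it is isomorphic to a head $N$. This proves (1).

Moreover, $u_\xi$ is $S$-invariant. So \emph{every admissible character is trivial on $S$}.

\medskip
\textbf{Step 3.} \emph{Counting the heads.}

Let $\F_q=\End_{G_1}(N)$ and $|N|=q^m$. Write the $N$-isotypic component of $J$ as $N\otimes_{\F_q}U$, with $U$ an $\F_q$-vector space. Then $S=N\otimes\ell_0$, and the $\overline M_i$ ($i\in\cI$) lying in this component are of the form $N\otimes\ell_i$, for lines $\ell_0,\ell_i\subset U$.

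Characters of the component correspond to $\F_q$-linear maps $U\to N^\vee\simeq\F_q^m$. A map which is non-zero on all these $\ell_i$ extends to an admissible character of $J$, by using a fixed admissible character on the other isotypic components. It must therefore vanish on $\ell_0$. So every subspace of codimension at most $m$ in $U$ contains $\ell_0$ or one of the $\ell_i$.

We finish with the count of \cite{BB}. Let $U_0$ be maximal among the subspaces containing none of these lines. Then $\dim U/U_0\geq m+1$, and by maximality every line of $U/U_0$ is the image of one of our lines. There are thus at least $1+q+\dots+q^m$ of them. Discarding $\ell_0$ gives (2).
\end{proof}

\subsection{The restrictions on the type}

\begin{prop}\label{bound1}
A morphism $f$ as in Theorem~\ref{main}(1) has a type, and $w(\Lambda,\cN)\leq n$.
\end{prop}

\begin{proof}
We have \eqref{basic} with $\psi=1$. Take any minimal frame, of length $r$. For $H\subset P\subset H'$ we have $\pi e_P=\pi e_He_P=\pi e_{H'}\neq0$. So Proposition~\ref{key} applies to every step of $f$.

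Let $\cN$ be the set of isomorphism classes of the heads obtained from the steps, and let $\Lambda$ be the image of $G_1$ in $\prod_{N\in\cN}\Aut(N)$. Since $M$ acts trivially, $H$ surjects onto $\Lambda$. The kernel of $H'\to\Gamma$ acts trivially on each $P'/P$, hence on each $N$. We obtain $\rho\colon\Gamma\to\Lambda$ as in Definition~\ref{type}.

Part (2) of Proposition~\ref{key} gives $\sum w(N)\leq r$. Since the type is unique, this inequality holds for the length of every frame. By Lemma~\ref{frames}, $\sum w(N)\leq n$.

It remains to show that $\Lambda$ is abelian when $\sum w(N)=n$. In that case the frame of Lemma~\ref{frames} has length $n$ and all its indices are essential. By (a), for $j\neq i$ we have
\[ [L_i,M_j]\subset L_i\cap M_j\subset M_j^- . \]
Each $N\in\cN$ is the head of $M_j$ for at least two indices $j$, so every $L_i$ acts trivially on $N$. Hence $\Lambda$ is a quotient of a subgroup of $G/L_1\cdots L_n$. By (b) and purity, this last group is the Galois group of an \'etale cover of an abelian variety. It is therefore abelian.
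\end{proof}

\begin{prop}\label{bound2}
The map $\varphi_X$ has a type, and $w(\Lambda,\cN)-\delta(\cN)\leq n$.
\end{prop}

\begin{proof}
If $\psi=1$, apply Proposition~\ref{bound1}. Otherwise we use a diagonal quotient, as in \cite[Remark 3.3]{J}.

Let $Y$ be a smooth model of $\hX/\ker\psi$ on which the involution $\sigma$ of $Y$ over $Z$ acts. By Lemma~\ref{dictionary}, $\chi(Y)=\chi(X)$ and $\chi(Z)=0$. Let $C\to E$ be a ramified double cover of an elliptic curve, with involution $\tau$. Let $Z'$ be a smooth model of $(Y\times C)/\langle\sigma\times\tau\rangle$. It is generically finite over $Z\times E$, so it has maximal Albanese dimension.

The invariant parts of $\chi(Y)$ and $\chi(C)$ both vanish. The K\"unneth formula therefore gives
\[ \chi(Z')=\chi(Y)\chi(C)=\chi(X\times C)>0. \]
The map $X\times C\dashrightarrow Z'$ is birationally the base change of $\varphi_X$ by $Z'\dashrightarrow Z$, whose general fibre is the connected curve $C$. So it has the same monodromy group as $\varphi_X$. By Proposition~\ref{bound1} in dimension $n+1$, the map $\varphi_X$ has a type with $w(\Lambda,\cN)\leq n+1$. The step $\ker\psi\subset H'$ has index $2$, so $\delta(\cN)=1$.
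\end{proof}

\subsection{All these types occur}

Our construction is a twisted form of the abelian covers of products of curves in \cite{EL}, \cite{DJL} and \cite[Example 4.16]{J}. We need two elementary lemmas.

\begin{lemm}\label{kummer}
Let a finite group $\Lambda$ act faithfully on a smooth projective variety $Y$. Let $N$ be a finite simple $\Lambda$-module and $D\subset Y$ a prime divisor with trivial stabilizer. Then $\C(Y)$ has an extension with group $N$ which is Galois over $\C(Y/\Lambda)$ with group $N\rtimes\Lambda$, and in which the inertia groups over the translates of $D$ generate $N$. It can be chosen unramified over finitely many given prime divisors which are not translates of $D$.
\end{lemm}

\begin{proof}
Let $p$ be the exponent of $N$. By weak approximation, choose $u\in\C(Y)$ of order $1$ along $D$, and of order $0$ along the other translates of $D$ and along all translates of the given divisors. Adjoining $p$-th roots of all the $\lambda(u)$ gives a Galois extension of $\C(Y/\Lambda)$ with group $\F_p[\Lambda]\rtimes\Lambda$. The inertia groups over the translates of $D$ are the coordinate lines of $\F_p[\Lambda]$. Now use a surjection of modules $\F_p[\Lambda]\to N$.
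\end{proof}

\begin{lemm}\label{albanese}
Let a finite group $J$ act on a smooth projective variety $Y$, preserving each fibre of a fibration $Y\to Y_0$, where $Y_0$ may be a point. Assume that $J$ is generated by elements with fixed points and acts trivially on the holomorphic $1$-forms of a general fibre. Then $a_Y$ is $J$-invariant.
\end{lemm}

\begin{proof}
For a holomorphic $1$-form $\eta$ and $g\in J$, the form $g^*\eta-\eta$ vanishes on general fibres. It is thus pulled back from the base, and so is $g$-invariant. Its average under $\langle g\rangle$ is zero, so it vanishes. Hence $g$ acts on $A_Y$ by a translation, which is trivial if $g$ has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{bound1} and~\ref{bound2}, only existence remains. Taking the product with a curve of genus $2$ changes neither $G$ nor the groups $I_K$, so we may raise the dimension freely. Products of such curves realize the type with $\cN=\emptyset$. Assume from now on that $\cN\neq\emptyset$.

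\medskip
\textbf{Step 1.} \emph{A cover preserving $\chi$ in dimension $w(\Lambda,\cN)$.}

For $N\in\cN$, with invariants $q$ and $m$, fix a line $\ell_N\subset\F_q^{m+1}$. Put
\[
J=\bigoplus_{N\in\cN}N\otimes_{\F_q}\F_q^{m+1},\qquad S=\bigoplus_{N\in\cN}N\otimes\ell_N .
\]
Let $(N_i)$ be the list of all submodules $N\otimes\ell$, where $N\in\cN$ and $\ell\neq\ell_N$ is a line. There are $\sum w(N)$ of them, and they generate $J$. Put $\widetilde J=\bigoplus_iN_i$ and let $s\colon\widetilde J\to J$ be the sum map.

Choose an elliptic curve $E_i$ for each $i$. If $\Lambda$ is not abelian, choose a connected \'etale $\Lambda$-cover $T'\to T$ of a curve of genus at least $2$, and let $\Lambda$ act trivially on the $E_i$. If $\Lambda$ is abelian, let $T'=T$ be a point. In this case the image of $\Lambda$ in $\Aut(N_i)$ is cyclic, and we let this image act faithfully on $E_i$ by translations.

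In both cases $\Lambda$ acts freely on $T'\times\prod E_i$. The quotient $W$ has dimension $w(\Lambda,\cN)$, and it is either $T\times\prod E_i$ or an abelian variety. We embed it in its Albanese variety. Then $A_W$ is the image of $\prod E_i$.

Apply Lemma~\ref{kummer} to $N_i$ and the image of $\Lambda$ in $\Aut(T'\times E_i)$, with a divisor dominating $T'$. Let $\hX$ be a model of the compositum of the resulting extensions. A branch divisor in $T'\times\prod E_i$ which dominates $T'$ is pulled back from a single $T'\times E_i$, and the inertia groups over those pulled back from $T'\times E_i$ generate $N_i$. The other branch divisors are invariant under $\prod E_i$.

It follows that $G=\widetilde J\rtimes\Lambda$. Moreover, $I_K$ is the sum of the $N_i$ for which the preimage of $K$ dominates $E_i$. In particular $e=\prod_i(1-e_{N_i})$.

Let $X\to Y$ correspond to the subgroups
\[ H=\ker s\rtimes\Lambda\ \subset\ H'=s^{-1}(S)\rtimes\Lambda. \]
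Then $\Omega=J$, and $R$ is spanned by the characters of $J$ which are non-trivial on every $N_i$. We call these the regular characters.

A character of $J$ is a family of linear maps $\F_q^{m+1}\to N^\vee\simeq\F_q^m$, one for each $N$. Each of these maps has a non-zero kernel. So the character is regular if and only if each kernel is exactly $\ell_N$. Such characters exist and are trivial on $S$.

By Lemma~\ref{dictionary}, $\chi(X)=\chi(Y)>0$. The monodromy group is the affine group $S\rtimes\Lambda$. Its subgroups containing $\Lambda$ correspond to the submodules of $S$, so the type is $(\Lambda,\cN)$. This proves (1).

\medskip
\textbf{Step 2.} \emph{If $\F_2\notin\cN$, then $X\to Y$ is the eventual paracanonical map.}

We first show that $X\to W$ induces the Albanese morphism. The group $J$ acts on a smooth model of the \'etale $\Lambda$-cover $\hX/\ker s$ of $X$, and it is generated by inertia groups. A general fibre over $T'$ is birational to $(\prod C_i)/\ker s$, where $C_i\to E_i$ is a connected $N_i$-cover.

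A character of $\widetilde J$ occurring in the $1$-forms of $\prod C_i$ is non-trivial on at most one $N_i$. On the other hand, a non-zero linear map on $\F_q^{m+1}$ is non-zero on at least $q^m-1\geq2$ lines other than $\ell_N$. So $J$ acts trivially on the $1$-forms of the fibre. By Lemma~\ref{albanese}, $a_X$ factors through $W$, as claimed.

By Lemma~\ref{dictionary}, it remains to show that $j\in J$ lies in $S$ if all regular characters take the same value at $j$. The $N$-components of the regular characters run independently over the invertible $m\times m$ matrices over $\F_q$.

Since $q^m>2$, there are two invertible matrices whose difference has rank $1$. Multiplying on both sides by $\GL_m(\F_q)$, we see that every matrix of rank $1$ is such a difference. These differences generate the additive group of all matrices. Hence every character of $J/S$ is trivial on $j$, and $j\in S$.

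\medskip
\textbf{Step 3.} \emph{The case $\F_2\in\cN$.}

Assume $w(\Lambda,\cN)-1\leq n$. Then $w(\Lambda,\cN\setminus\{\F_2\})\leq n-1$. Let $X_0$ be the variety of dimension $n-1\geq1$ constructed above for this smaller type. We denote its data by $G_0$, $\Omega_0$, $R_0$ and $\Gamma_0$.

Let $X_0'\to X_0$ be the pull-back of a connected \'etale double cover of $A_{X_0}$, and let $C\to E$ be a ramified double cover of an elliptic curve. Put $X=(X_0'\times C)/(\Z/2\Z)$, for the diagonal action. This is a ramified double cover of $X_0\times E$, and all its $1$-forms come from $X_0\times E$. By Lemma~\ref{albanese}, $A_X=A_{X_0}\times E$.

We have $G=G_0\times\Z/2\Z$ and $\Omega=\Omega_0\times\Z/2\Z$. Every branch divisor is pulled back from one of the two factors, so $R=R_0\otimes\mathrm{sign}$. By Lemma~\ref{dictionary}, $\varphi_X$ has monodromy group $\Gamma_0\times\Z/2\Z=(\bigoplus_{N\in\cN}N)\rtimes\Lambda$. This proves (2).
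\end{proof}

\subsection{Triangular groups}

The next example replaces Step 2 for the module $\F_2$. It realizes case (C1) of \cite[Theorem 4.11]{J}.

\begin{exam}\label{two}
Let $E$ be an elliptic curve and let $A$ be the quotient of $E^4$ by the diagonal. Choose a non-constant $u\in\C(E)$ with simple zeros and poles. For $1\leq i<j\leq4$ put $u_{ij}=u(x_i-x_j+t_{ij})$, with $t_{ij}\in E$ general. Let $F_k$ be the product of the three $u_{ij}$ with $k\notin\{i,j\}$.

The product $F_1F_2F_3F_4$ is a square. So adjoining the square roots of the $F_k$ defines a cover $X\to A$ with group $J=(\Z/2\Z)^3$. Its non-trivial characters correspond to $F_1,\dots,F_4$ and to $F_1F_2$, $F_1F_3$, $F_1F_4$.

The character $F_k$ is not regular, since $F_k$ is independent of $x_k$. The branch divisor of $F_1F_k$ involves four $u_{ij}$ forming a $4$-cycle, and has finite stabilizer. So the regular characters are the three non-trivial characters of $J/S$, for a subgroup $S$ of order $2$. They take a common value only on $S$.

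Each of the seven double covers is branched along a normal crossing divisor which is ample, or is pulled back from an ample divisor on an abelian surface. It has rational singularities, and by Kawamata--Viehweg vanishing its irregularity is $3$. Thus $J$ is generated by inertia groups and acts trivially on the $1$-forms of $X$.

By Lemmas~\ref{albanese} and~\ref{dictionary}, $A=A_X$, the map $\varphi_X$ is the quotient by $S$, and $\chi(Z)>0$.
\end{exam}

\begin{proof}[Proof of Theorem~\ref{triangular}]
Choose a chain of steps $\Gamma_x=P_0\subset\dots\subset P_k=\Gamma$, with modules $N_1,\dots,N_k$. On $\Gamma/P_{j-1}=\Gamma\times^{P_j}(P_j/P_{j-1})$, let $v\in N_j$ act by
\[ [\gamma,y]\mapsto[\gamma,\,y+\rho(\gamma)^{-1}v]. \]
This action is simply transitive on the fibres over $\Gamma/P_j$, and it satisfies $\gamma(y+v)=\gamma y+\rho(\gamma)v$. Choosing an origin in every fibre identifies $\Gamma/\Gamma_x$ with $\prod N_j$ and embeds $\Gamma$ in $\Tri(N_1,\dots,N_k)$.

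For the converse we use induction on $k$, starting with a curve of genus $2$ for $k=0$. Let $\varphi_{X'}\colon X'\to Z'$ have monodromy group $\Tri(N_2,\dots,N_k)$, and denote the data of $X'$ by $W'$, $\Omega'$ and $R'$. Put $N=N_1$ and $\Lambda=\Aut(N)$. Choose a connected \'etale $\Lambda$-cover $T'\to T$ with $g(T)\geq2$.

Let $D_0\subset W'\times T$ be the image of a general very ample divisor on $\hX'\times T'$. It splits completely in $X'\times T'$. Apply Lemma~\ref{kummer} to $X'\times T'$, and divide the resulting cover by the complement $\Lambda$. This gives a cover $X''\to X'\times T$, which is generically a torsor under the twist of $N$ by $T'$. We can arrange that it is ramified over exactly one of the divisors of $X'\times T$ above $D_0$.

The monodromy group of $X''\to Z'\times T$ lies in $\Tri(N_1,\dots,N_k)$ and surjects onto $\Lambda\times\Tri(N_2,\dots,N_k)$. Inertia over $D_0$ gives a non-trivial translation of one fibre of $X''\to X'\times T$ which fixes the other fibres. Its conjugates generate all fibrewise translations. So this monodromy group is all of $\Tri(N_1,\dots,N_k)$.

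Next we choose a cover $X_N\to T\times A_1$, with $A_1$ an abelian variety. If $|N|>2$, we take the cover of Steps 1 and 2 for $(\Lambda,\{N\})$, constructed with the curve $T$ even if $\Lambda$ is abelian. If $|N|=2$, we take the product of $T$ with Example~\ref{two}, and put $\widetilde J=J$. In both cases the general fibre is $J$, and the eventual paracanonical map $X_N\to Y_N$ is fibrewise the quotient by a submodule $S\simeq N$. The regular part $R_N$ consists of $S$-invariant functions.

Let $X$ be a smooth model of the quotient of $X''\times_TX_N$ by the antidiagonal action of the twisted group $N$. Its general fibre over $W'\times T\times A_1$ is $(\Omega''\times J)/N$, where $\Omega''$ is the general fibre of $X''\to W'\times T$.

Let $G''$ be the Galois group of the Galois closure of $X''\times_TT'$ over $W'\times T$. We may take $G=\widetilde J\rtimes G''$, because $\widetilde J$ is generated by inertia groups over divisors which dominate $W'\times T$. Each $I_K$ is the product of the groups attached to the two projections of $K$. Hence
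\[ R=R'\otimes R_N\subset\C[\Omega'\times J/S]. \]

The variety $X\times_TT'$ is birationally a $J$-cover of $X'\times T'\times A_1$. Its general fibres over $X'\times T'$ are birational to those of $X_N\to T$. By Lemma~\ref{albanese}, $A_X=A_{X'}\times A_T\times A_1$.

Lemma~\ref{dictionary} now shows that $\varphi_X$ is the map $X\dashrightarrow Z'\times Y_N$. Its general fibre is identified with that of $X''\to Z'\times T$. Its monodromy group is generated by the monodromy group of that map and the translations by $S$. It therefore equals $\Tri(N_1,\dots,N_k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A primitive group has a single step. So it has a type if and only if it is an affine group $N\rtimes\Lambda$, and then the type is $(\Lambda,\{N\})$ and determines the group. This gives (1).

For (2), the triangular embedding places $\ker\rho$ in an iterated wreath product of abelian groups, so $\ker\rho$ is solvable. If $\Gamma$ is not solvable, then the image of $\Lambda$ in $\GL_m(\F_q)$ is not solvable for some $N\in\cN$. This requires $m\geq3$, or $m=2$ and $q\geq4$. In both cases $w(N)\geq14$.

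Since $\Lambda$ is not abelian and $w(\F_2)=2$, Theorem~\ref{main} gives $n\geq15$. Conversely, $w(\GL_3(\F_2),\{\F_2^3\})=2+4+8+1=15$.
\end{proof}

\section{Threefold case}

Put $B=H'/H$ and $d=|B|$. We regard $\psi$ also as a character of $\Gamma$ and as a function on $B$.

\begin{lemm}\label{split}
Suppose that a normal subgroup of $H'$, on which $\psi\neq1$, has orbits of size $2$ on $B$. Then $\Gamma=\langle z\rangle\times\ker\psi$, where $z$ is an involution with $\psi(z)=-1$. The group $\ker\psi\subset\Gamma$ acts faithfully and transitively on the $d/2$ points where $\psi=1$. In particular, $\Gamma\simeq(\Z/2\Z)^2$ if $d=4$.
\end{lemm}

\begin{proof}
The function $\psi$ takes both values on each orbit. So an element of the subgroup exchanges the two points of every orbit if $\psi=-1$ on it, and acts trivially otherwise. The image of the subgroup in $\Gamma$ is thus normal of order $2$, hence central. The assertions follow.
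\end{proof}

\begin{lemm}\label{extremal}
If there is a frame $(M_i)$ of length $r$, then $d\leq2^r$. If $d=2^r$ and $r\in\{2,3\}$, then $(M_i\cap H')$ is a frame, and one of its members satisfies the hypothesis of Lemma~\ref{split}.
\end{lemm}

\begin{proof}
No $M_i$ fixes a non-zero vector of $\pi\C[G_1]e_H$. So there are $g_i\in M_i$ and $g\in G_1$ with
\[ v=(1-g_1)\cdots(1-g_r)\,ge_H\neq0. \]
This function is supported on at most $2^r$ points of $\Omega$. Since $v=\pi v\in\C[G_1]e_\psi$, its support is a union of translates of $B$. Hence $d\leq2^r$.

If equality holds, then $v$ is a multiple of a translate of $e_\psi$, so $e_{M_i}e_\psi=0$ for all $i$. Taking the coefficient at $1$, we see that $\psi\neq1$ on $M_i'=M_i\cap H'$. The associated product $\pi'$ therefore fixes $e_\psi$. It follows that $(M_i')$ is a frame with $\pi'e_H=e_\psi$.

Thus the sum of the spaces $\C[B]^{M_i'}$ has codimension $1$ in $\C[B]$. Let $k_i$ be the number of orbits of $M_i'$ on $B$, a proper divisor of $d$. Then $d-2\leq\sum_i(k_i-1)$. For $r=2$ or $3$ this forces $k_i=d/2$ for some $i$.
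\end{proof}

\begin{prop}\label{four}
If $\dim X=3$ and $\deg\varphi_X=4$, then $\Gamma\simeq(\Z/2\Z)^2$ and $\chi(Z)=0$.
\end{prop}

\begin{proof}
We take for $\hX$ the Galois closure, so that $G$ acts faithfully on $\Omega$. By Theorem~\ref{main}, $\cN=\{\F_2\}$. So all steps have index $2$ and $\Gamma$ is a $2$-group. We must show that $\Gamma\simeq(\Z/2\Z)^2$ and $\psi\neq1$.

If there is a frame of length $2$, we conclude by Lemmas~\ref{split} and~\ref{extremal}. Otherwise the frame of Lemma~\ref{frames} has length $3$ and all its indices are essential. The Albanese morphism does not factor through a non-trivial connected \'etale cover of $A_X$, so $G=HL_1L_2L_3=G_1$.

Let $H''\supset H'$ be the stabilizer of the line $\C\pi e_H$, and let $\psi''$ be the character by which it acts. Then $(M_i)$ is also a minimal frame for $(H'',\psi'')$. By Lemma~\ref{extremal}, $[H'':H]$ is $4$ or $8$.

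\medskip
\textbf{Case 1.} $H''=H'$.

Since $H\neq\ker\psi$, Proposition~\ref{key} gives two heads of order $2$, say those of $M_1$ and $M_2$. Each of these two groups acts on $\pi e_H$ by a non-trivial character. So both lie in $H'$, and $\psi\neq1$ on both.

If both were transitive on $B$, we would have $e_{M_1}e_H=e_{M_2}e_H$, and the index $1$ would not be essential. Hence one of them satisfies the hypothesis of Lemma~\ref{split}.

\medskip
\textbf{Case 2.} $[H'':H]=8$.

By Lemma~\ref{extremal} and minimality, all the $M_i$ lie in $H''$. So $|\Omega|=8$ and $G=H''=\langle z\rangle\times\Gamma_4$, with $\Gamma_4$ transitive of degree $4$. Since $[G:H']=2$ and $\Gamma$ is a $2$-group, $G$ is a $2$-group.

The space $R$ lies in the $2$-dimensional space $\C[G]e_\psi$. It is not a line, because $H'\neq G$. Hence $R=\C[G]e_\psi$. As $\psi$ extends to the character $\psi''$ of $G$, the space $R$ is a sum of two characters with values in $\{\pm1\}$. The trivial character is not regular, so $\psi\neq1$.

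If $\Gamma_4\simeq(\Z/2\Z)^2$, then $G$ is elementary abelian and we are done. Otherwise $\Gamma_4$ is $\Z/4\Z$ or $D_4$, and its permutation representation has a faithful irreducible constituent. This constituent occurs in $\C[\Omega]$ but not in $R$, so it is not regular. Therefore $I_K\subset\langle z\rangle$ for some $K$, and $z$ acts on $R$ as $-1$. Thus $z\in H'$ and $\psi(z)=-1$, and Lemma~\ref{split} applies.
\end{proof}

\begin{exam}\label{eight}
Let $\Delta$ be $\Z/4\Z$ or $D_4$, and let $\sigma\in\Delta$ have order $4$. Put $\Delta_1=\Delta_2=\langle\sigma^2\rangle$ and $\Delta_3=\langle\sigma\rangle$. By the Riemann existence theorem, there are connected $\Delta$-covers $C_i$ of elliptic curves whose inertia groups generate $\Delta_i$. The curves $E_i=C_i/\Delta_i$ are elliptic, and $\Delta$ acts on them by translations.

Let $X$ be a smooth model of the diagonal quotient $(C_1\times C_2\times C_3)/\Delta$. It maps to the abelian threefold $A=(E_1\times E_2\times E_3)/\Delta$.

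The $1$-forms of $X$ come from the curves $C_i/\Delta$. So an element of $\prod\Delta_i$ changes the morphism $\prod C_i\to A_X$ only by a translation. This group is generated by elements with fixed points, so the morphism is invariant, and $A=A_X$.

Here $G=(\prod\Delta_i)\Delta$ and $H=\Delta$. The general fibre is
\[
\Omega=(\Delta_1\times\Delta_2\times\Delta_3)/\langle(\sigma^2,\sigma^2,\sigma^2)\rangle\simeq\Z/2\Z\times\Z/4\Z .
\]
The group $H$ acts on it trivially if $\Delta=\Z/4\Z$, and through $\pm1$ if $\Delta=D_4$.

The space $R$ is spanned by the characters of $\Omega$ which are non-trivial on all three $\Delta_i$. Such a character is the sign on $\Delta_1$ and on $\Delta_2$, hence trivial on $\sigma^2\in\Delta_3$. There is exactly one, so $\dim R=1$.

Therefore $\varphi_X=a_X$ has degree $8$. Its monodromy group is $\Z/2\Z\times\Z/4\Z$ in the first case and $\Z/2\Z\times D_4$ in the second.
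\end{exam}

\begin{proof}[Proof of Theorem~\ref{threefold}]
By Lemmas~\ref{frames} and~\ref{extremal}, $d\leq8$. By Theorem~\ref{main}, either $\cN$ consists of one module of order $3$, or $\cN\subset\{\F_2\}$.

In the first case $d=3$, so $\Gamma$ is $\Z/3\Z$ or $S_3$. Since $d$ is odd, $\psi=1$ and $\chi(Z)>0$.

In the second case $\Gamma$ is a $2$-group. Degrees $1$ and $2$ are immediate, and degree $4$ is Proposition~\ref{four}. If $d=8$, Lemmas~\ref{split} and~\ref{extremal} give $\psi\neq1$ and $\Gamma=\Z/2\Z\times\Gamma_4$, where $\Gamma_4$ is $(\Z/2\Z)^2$, $\Z/4\Z$ or $D_4$.

The groups in (1) are realized by a product of curves of genus $2$, by Example~\ref{two} and by Corollary~\ref{cor}. The elementary abelian groups in (2) are realized in \cite[Examples 5.2, 5.4 and 5.5]{BPS2}, and the other two in Example~\ref{eight}.
\end{proof}

\begin{thebibliography}{BPS2}

\bibitem[BPS1]{BPS1} M.~\'A. Barja, R. Pardini, L. Stoppino, \emph{Linear systems on irregular varieties}, arXiv:1606.03290.

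\bibitem[BPS2]{BPS2} M.~\'A. Barja, R. Pardini, L. Stoppino, \emph{The eventual paracanonical map of a variety of maximal Albanese dimension}, arXiv:1606.03301.

\bibitem[BB]{BB} R.~C. Bose, R.~C. Burton, \emph{A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes}, J. Combinatorial Theory \textbf{1} (1966), 96--104.

\bibitem[CH]{CH} P.-E. Caprace, P. de la Harpe, \emph{Groups with irreducibly unfaithful subsets for unitary representations}, arXiv:1807.04992.

\bibitem[CJ]{CJ} J.~A. Chen, Z. Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. \textbf{736} (2018), 225--253.

\bibitem[D]{D} O. Debarre, \emph{On coverings of simple abelian varieties}, Bull. Soc. Math. France \textbf{134} (2006), 253--260.

\bibitem[DJL]{DJL} O. Debarre, Z. Jiang, M. Lahoz, \emph{Rational cohomology tori}, with an appendix by W.~F. Sawin, Geom. Topol. \textbf{21} (2017), 1095--1130.

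\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[J]{J} Z. Jiang, \emph{Some results on the eventual paracanonical maps}, arXiv:1611.07141.

\bibitem[PP]{PP} G. Pareschi, M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. \textbf{16} (2003), 285--302.

\bibitem[Zh]{Zh} L. Zhang, \emph{On the bicanonical maps of primitive varieties with $q(X)=\dim(X)$: the degree and the Euler number}, arXiv:1210.2060.

\end{thebibliography}

\end{document}
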